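\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ot{\otimes}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\la{\lambda}
\def\om{\omega}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Mat{\mathrm{Mat}}
\def\Tr{\mathrm{Tr}}
\def\ch{\mathrm{ch}\,}
\def\Reg{\mathrm{Reg}}
\def\LL{\mathcal L}
\def\HH{\mathcal H}
\def\UU{\mathcal U}
\def\CC{\mathcal C}
\def\Az{\mathcal A}
\def\FF{\mathsf F}
\def\GG{\mathsf G}
\def\swv{\mathrm{SW}(V_{(m|n)})}
\def\pf{\noindent{\bf Proof.\ }}
\def\epf{\hfill\rule{6.5pt}{6.5pt}\medskip}

\begin{document}

\title{Irreducible and regular representations of the (modified)\\
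Reflection Equation Algebra of $GL(m|n)$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R:V^{\ot2}\to V^{\ot2}$ be a skew-invertible Hecke symmetry of bi-rank $(m|n)$, whose parameter $q$ equals $1$ or is not a root of unity. Gurevich, Pyatov and Saponov made each object of the Schur-Weyl category of $V$ into an equivariant module over the modified Reflection Equation Algebra. We prove that the modules $V_\la$ are irreducible, as was conjectured. We also determine the submodules and homomorphisms of all these modules, the center of the algebra, and all its irreducible finite dimensional equivariant representations.

We then consider arbitrary subquotients of finite dimensional equivariant modules in which the generating matrix of the non-modified algebra is invertible. For every $R$ they form a category equivalent to that of all finite dimensional $U_q(gl(m|n))$-modules, taken up to sign twists. We compute their dimensions and show that neither equivariance nor invertibility can be omitted.
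\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 17B37, 16T25, 81R50

\section{Introduction}

The Reflection Equation Algebra (REA) originated in the study of integrable systems on a half-line, and it can be attached to any solution of the quantum Yang-Baxter equation. For solutions of Hecke type it serves as a substitute for the enveloping algebra $U(gl(m|n))$. In this paper we determine how far this analogy extends to finite dimensional representations.

Let $V\ne0$ be a finite dimensional complex vector space and let $R\in\End(V^{\ot2})$ be a {\em Hecke symmetry}, that is
$$
R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23},\qquad (R-qI)(R+q^{-1}I)=0.
$$
We always suppose that $R$ is {\em skew-invertible}: $\Tr_{(2)}R_{12}\Psi_{23}$ is the flip of the first and third factors for some $\Psi$. Unless the contrary is stated, $q$ is {\em generic}, which means that $q=1$ or $q$ is not a root of unity. We put $\om=q-q^{-1}$. The Hilbert-Poincar\'e series of the $R$-exterior algebra of $V$ has the form
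\begin{equation}\label{HP}
P_-(t)=\frac{\prod_{i=1}^m(1+\xi_it)}{\prod_{j=1}^n(1-\eta_jt)},\qquad
\xi_i,\eta_j>0,\quad \prod_i\xi_i=\prod_j\eta_j=1,
\end{equation}
and $(m|n)$ is the {\em bi-rank} of $R$. The image $V_\la\subset V^{\ot k}$ of a primitive idempotent of the Hecke algebra has dimension $s_\la(\xi|\eta)$, where $s_\la$ is the super-symmetric Schur function. It is nonzero exactly when $\la$ belongs to the hook $\mathsf H(m,n)=\{\la:\la_{m+1}\le n\}$. These facts are collected, with references, in \cite[Section 3]{GPS}. The bi-rank does not determine $\dim V$, which can be arbitrarily large already in bi-rank $(2|0)$ \cite{G}.

Gurevich, Pyatov and Saponov \cite{GPS} constructed the Schur-Weyl category $\swv$, made of the sums of the spaces $V_\la\ot V^*_\mu$. Extending \cite{S}, they proved that each of its objects is an equivariant module over the modified Reflection Equation Algebra (mREA), which we denote by $\LL$. This existence theorem leads to three problems.

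The first one is whether the modules $V_\la$ are irreducible. For the Drinfeld-Jimbo symmetry this follows from the theory of quantum groups. For a general $R$, the commuting actions of the REA and the Hecke algebra on $V^{\ot k}$ were studied in \cite{GS}, and the irreducibility is stated as an open conjecture in the recent paper \cite{GSZ2}. We prove more (Theorem \ref{th:A}): the elements of degree at most $d$ in $\LL$ are mapped {\em bijectively} onto $\bigoplus_{|\la|\le d}\End(V_\la)$. It follows that the center of the REA equals its characteristic subalgebra. For a general $R$ one inclusion was known (cf.\ \cite[Remark 3]{GSZ1}), and for the standard symmetry of bi-rank $(m|n)$ over $\C(q)$ the equality was obtained in \cite{LLZ}. A suitable form of the irreducibility holds at roots of unity as well (Proposition \ref{pr:root}).

The second problem is to describe the remaining modules of $\swv$, which need not be semisimple, and to decide whether other equivariant actions exist. We work with all finite dimensional comodules over the Hopf algebra attached to $R$. We prove that their $\LL$-submodules are exactly the subcomodules and that their $\LL$-homomorphisms are exactly the comodule maps (Theorem \ref{th:B}). For $q\ne1$ this is the factorizability of the Hopf algebra, known for the standard quantum groups (cf.\ \cite{Sch}). Then we list all irreducible finite dimensional equivariant representations (Theorem \ref{th:C}).

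The third problem is to make precise the resemblance to $gl(m|n)$ noted in \cite{GPS}. By a theorem of Hai \cite{H2}, the category of comodules depends only on $q$ and the bi-rank. However, comodules account only for integral weights, whereas finite dimensional $gl(m|n)$-modules have continuous parameters. We call an $\LL$-module {\em regular} if it is a subquotient of a finite dimensional equivariant module in which the generating matrix of the non-modified REA is invertible. Our main result (Theorem \ref{th:D}) is the following. {\em For every $R$, the category of regular $\LL$-modules is equivalent to the category of all finite dimensional $U_q(gl(m|n))$-modules, taken up to sign twists. The dimension of a regular module is the value of the corresponding character at $(\xi|\eta)$.} For $mn>0$ this gives two-parameter families of irreducible representations which the construction of \cite{GPS} does not reach.

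We do not classify the representations which are not regular. For the Drinfeld-Jimbo symmetry, the one-dimensional representations were found in \cite{Mu} and the irreducible bounded $*$-representations in \cite{Mo}. We show that in general no description in terms of $q$ and the bi-rank is possible: already for $\dim V=3$ the algebra $\LL$ can have a free algebra with two generators as a quotient.

The paper is organized as follows. In Section \ref{s:2} we recall the action of $\LL$ and extend it to all comodules. Sections \ref{s:3}, \ref{s:4} and \ref{s:5} treat the three problems in turn. Section \ref{s:6} contains the counterexamples. The facts on $U_q(gl(m|n))$ and the part of the proof which concerns only the standard symmetry are placed in the Appendix.

\section{The Schur-Weyl category and the canonical action}\label{s:2}

Put $W=V^*$ and $W_\la=V_\la^*$. A {\em word} is a tensor product of copies of $V$ and $W$ in any order. In \cite[Section 4]{GPS} the operator $R$ is extended to braidings $R_{U,U'}:U\ot U'\to U'\ot U$ of words. In dual bases $\{v_i\}$ and $\{v^i\}$ one also has the pairings and the copairing
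$$
\mathrm{ev}_r(v_i\ot v^j)=\delta_i^j,\qquad \mathrm{ev}_l=\mathrm{ev}_r\,R_{W,V},\qquad
\pi_r(1)=\sum_iv^i\ot v_i .
$$
The pairing $\mathrm{ev}_l$ is nondegenerate, and its copairing is denoted by $\pi_l$. These maps generate a rigid braided linear category, whose morphisms we call {\em structure morphisms}. All of them are obtained from $R_{W,W}$, $\mathrm{ev}_r$ and $\pi_r$ by taking linear combinations, compositions, tensor products and inverses.

\begin{lemma}\label{l:span}
Let $U,U'$ be words and let $\beta$ be $R_{U,U'}$ or $R_{U',U}^{-1}$. Then each of the maps
$$
A\ot a\mapsto(A\ot I)\,\beta\,(a\ot I),\qquad A\ot a\mapsto(I\ot a)\,\beta\,(I\ot A)
$$
is an isomorphism of $\End(U')\ot\End(U)$ onto $\Hom(U\ot U',U'\ot U)$.
\end{lemma}

\pf Regard $\beta$ as an element of $\Hom(U,U')\ot\Hom(U',U)$. The matrix of this two-tensor is the matrix of the morphism obtained from $\beta$ by turning the strand $U'$ with a pairing and a copairing. That morphism is a braiding or an inverse braiding, so it is invertible. Hence $\beta=\sum_s\alpha_s\ot\alpha_s'$, where $\{\alpha_s\}$ and $\{\alpha'_s\}$ are bases. The operators $\alpha\mapsto A\alpha a$ span all endomorphisms of $\Hom(U,U')$. Therefore the first map is onto, and it is bijective by dimension. The second map is treated in the same way. \epf

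Let $\HH$ be the Hopf envelope of the RTT algebra of $R$ \cite{H1}. It is the Hopf algebra which Tannaka-Krein reconstruction \cite[Chapter 9]{M} attaches to the category of words, since both are universal for the coactions that preserve $R$. Thus $\HH^*$ is the algebra of all families of operators on words which commute with the structure morphisms. Below, a comodule means an $\HH$-comodule. Comodules form a braided category containing $\swv$, and each finite dimensional comodule is a subquotient of a direct sum of words. For a finite dimensional comodule $P$ we denote by $P^\vee$ the dual for which the evaluation $P^\vee\ot P\to\C$ is a comodule map.

The mREA $\LL$ is generated by the elements $l_i^j=v_i\ot v^j$ of $V\ot W$. We regard the matrix $L=\|l_i^j\|$ as the map $W\to W\ot\LL$, $v^j\mapsto\sum_iv^i\ot l_i^j$. In $W^{\ot k}\ot\LL$ the copies of $W$ are numbered from right to left. The matrix $L_1$ acts in the first copy, and $R_i$ is $R_{W,W}$ acting in the copies $i+1$ and $i$. The defining relation is
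\begin{equation}\label{mRE}
R_1L_1R_1L_1-L_1R_1L_1R_1=R_1L_1-L_1R_1 .
\end{equation}
This is the algebra $\LL(R_q,1)$ of \cite{GPS}. It is a comodule algebra, and $L$ is a comodule map. The matrix
$$
M=I-\om L
$$
satisfies $R_1M_1R_1M_1=M_1R_1M_1R_1$, and for $q\ne1$ this identifies $\LL$ with the non-modified REA.

An $\LL$-module $U$ is determined by the operator by which $L$ acts on $W\ot U$. The module is {\em equivariant} if $U$ is a comodule and this operator is a comodule map. Equivalently, the action $\LL\ot U\to U$ is a comodule map. For a word $U$ define $L_U\in\End(W\ot U)$ by $L_\C=0$, $L_V=\pi_r\,\mathrm{ev}_l$, $L_W=-R_{W,W}$ and
\begin{equation}\label{tens}
L_{U\ot U'}=L_U\ot I+(R_{U,W}\ot I)(I\ot L_{U'})(R_{W,U}\ot I).
\end{equation}
These are the basic representations and the braided coproduct of \cite[Section 6]{GPS}, written in operator form.

\begin{proposition}\label{pr:can}
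The operators $L_U$ extend to an equivariant action of $\LL$ on every comodule, for which all comodule maps are $\LL$-linear. Formula {\rm(\ref{tens})} holds for all comodules, and $M$ acts on $W\ot U$ as the invertible operator $M_U=R_{U,W}R_{W,U}$.
\end{proposition}

\pf We claim that $(I\ot f)L_U=L_{U'}(I\ot f)$ for each structure morphism $f:U\to U'$. This property passes to linear combinations, compositions and inverses. By (\ref{tens}) and the naturality of the braidings it passes to tensor products. So three cases are to be checked.

The two terms of $(I\ot\mathrm{ev}_r)L_{V\ot W}$ equal $\pm\,\mathrm{ev}_l\ot I$, and the two terms of $L_{W\ot V}(I\ot\pi_r)$ equal $\mp(R_{W,W}\ot I)(I\ot\pi_r)$. Here one moves the pairing or the copairing across a strand and uses $(I\ot\mathrm{ev}_r)(\pi_r\ot I)=I$. Finally, $L_{W\ot W}=-R_2-R_2R_1R_2$ commutes with $R_1$ by the braid and Hecke relations. This proves the claim.

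Applied to $f=L_U$, the claim says that $(L_U)_1$ commutes with $L_{W\ot U}=R_1(L_U)_1R_1-R_1$. This is (\ref{mRE}). So $\LL$ acts on words, and the claim gives an algebra homomorphism $\LL\to\HH^*$. Hence $\LL$ acts on all comodules. The formula for $M_U$ is the Hecke condition for $U=W$ and a rotated form of it for $U=V$. It follows for all words by (\ref{tens}). All the assertions pass to direct sums and subquotients. \epf

We call this action {\em canonical}. A comodule carries the canonical action unless another one is specified.

\section{Irreducibility of the modules $V_\la$}\label{s:3}

Let $(E,\sigma)$ be either $(V,R^{-1})$ or $(W,R_{W,W})$. In a module $E^{\ot p}$ we number the factors from left to right and let $\sigma_i$ act in the factors $i$ and $i+1$. These operators give a representation of the Hecke algebra $H_p$. We write $T_w$, $w\in S_p$, for its standard basis and $\tau$ for the coefficient of the unit in this basis. Then $\tau$ is a trace and $\tau(T_wT_{u^{-1}})=\delta_{w,u}$.

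If a generator of $\LL$ acts on $E$ as an operator $a$, then it acts on $E^{\ot p}$ as
\begin{equation}\label{Phi1}
\Phi_1(a)=\sum_{b=1}^p\sigma_{b-1}\cdots\sigma_1\,(a\ot I)\,\sigma_1\cdots\sigma_{b-1}.
\end{equation}
Indeed, take $U=E^{\ot(p-1)}$ and $U'=E$ in (\ref{tens}). For $E=W$ the braid relation turns the last term into $(I\ot R_{W,U})(L_W\ot I)(I\ot R_{U,W})$. For $E=V$, moving $\pi_r$ and $\mathrm{ev}_l$ across $U$ turns it into $(I\ot R_{U,V}^{-1})(L_V\ot I)(I\ot R_{V,U}^{-1})$. In both cases we get the term $b=p$ of (\ref{Phi1}).

The operators $a$ which occur here span $\End(E)$. For $E=W$ this is the skew-invertibility of $R$, and for $E=V$ it is the nondegeneracy of $\mathrm{ev}_l$.

For $k\le p$ let $D_k$ be the set of shortest representatives of the cosets $wS_{p-k}$ in $S_p$, where $S_{p-k}$ permutes the last $p-k$ places. Given $A\in\End(E^{\ot k})$, define an operator on $E^{\ot p}$ by
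$$
\Phi_k(A)=\sum_{w\in D_k}T_w\,(A\ot I)\,T_{w^{-1}}\quad(p\ge k),\qquad \Phi_k(A)=0\quad(p<k).
$$
Such sums are the relative norms of \cite{J}. Their vanishing in low degrees plays the same part as that of the Capelli operators in \cite{O}. Capelli identities for the REA can be found in \cite{JLM,Za,GSZ1}, but we shall not need them. Denote by $\LL_{\le d}$ the span of the products of at most $d$ generators.

\begin{lemma}\label{l:Phi}
For every $A\in\End(E^{\ot k})$ there is an element of $\LL_{\le k}$ which acts as $\Phi_k(A)$ on all the spaces $E^{\ot p}$.
\end{lemma}

\pf The cases $k=0,1$ are clear. By Proposition \ref{pr:can}, $\Phi_1(a)$ commutes with $H_p$. Hence
$$
\Phi_k(A)\Phi_1(a)=\sum_{w\in D_k}T_w\,(A\ot I)\,\Phi_1(a)\,T_{w^{-1}} .
$$
Split the sum (\ref{Phi1}) into the parts $b\le k$ and $b>k$. The operator $A\ot I$ commutes with $\sigma_i$ for $i>k$. Each element of $D_{k+1}$ is uniquely a product $w\,s_{b-1}\cdots s_{k+1}$ with $w\in D_k$ and $k<b\le p$, where $s_i$ are the simple transpositions, and the lengths add. So for all $p$
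$$
\Phi_k(A)\Phi_1(a)=\Phi_k\bigl(A\,\Phi_1(a)|_{E^{\ot k}}\bigr)+
\Phi_{k+1}\bigl((A\ot I)\,\sigma_k\cdots\sigma_1\,(a\ot I)\,\sigma_1\cdots\sigma_k\bigr).
$$
By Lemma \ref{l:span}, the arguments of $\Phi_{k+1}$ in this formula span $\End(E^{\ot(k+1)})$. Induction on $k$ completes the proof. \epf

\begin{theorem}\label{th:A}
For every $d\ge0$ the canonical action gives a linear isomorphism
$$
\LL_{\le d}\ \longrightarrow\ \bigoplus_{k\le d}\End_{H_k}(V^{\ot k})=\bigoplus_{\la\in\mathsf H(m,n),\ |\la|\le d}\End(V_\la).
$$
The same holds with $W$ in place of $V$.
\end{theorem}

\pf Let $A\in\End_{H_k}(E^{\ot k})$. On $E^{\ot k}$ we have $\Phi_k(A)=A\sum_{w\in S_k}T_wT_{w^{-1}}$. The last sum is central in $H_k$. It acts on a simple $H_k$-module as the dimension times the Schur element, which is nonzero because $H_k$ is semisimple \cite[Section 7.2]{GP}. Thus, by Lemma \ref{l:Phi}, each element of $\End_{H_k}(E^{\ot k})$ comes from an element of $\LL_{\le k}$ which kills all lower tensor powers. So our map is onto.

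To bound $\dim\LL_{\le d}$, we use the copies $L_{\overline1}=L_1$, $L_{\overline{k+1}}=R_kL_{\overline k}R_k^{-1}$ of \cite[Section 5]{GPS} and put $\Pi_k=L_{\overline1}\cdots L_{\overline k}$. We have $\Pi_{k+1}=\Pi_k\,\beta L_1\beta^{-1}$ with $\beta=R_k\cdots R_1$. By the second isomorphism of Lemma \ref{l:span} and induction, the entries of $\Pi_k$ span the same space as the products of $k$ generators.

In the associated graded algebra $\mathrm{gr}\,\LL$, relation (\ref{mRE}) says that $R_1$ commutes with $L_{\overline1}L_{\overline2}$. By the braid relation, $R_i$ then commutes with $L_{\overline i}L_{\overline{i+1}}$, and it commutes with $L_{\overline j}$ for $j\ne i,i+1$. So $\Pi_k$ lies in $\End_{H_k}(W^{\ot k})\ot\mathrm{gr}_k\LL$ and defines a surjection
\begin{equation}\label{gr}
\End_{H_k}(W^{\ot k})^*\longrightarrow\mathrm{gr}_k\LL .
\end{equation}
Hence $\dim\LL_{\le d}\le\sum_{|\la|\le d}(\dim V_\la)^2$. It follows that both our map and (\ref{gr}) are bijective. \epf

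Recall that the $R$-trace over $W^{\ot k}$ is $\Tr_R(X)=\Tr(C_1\cdots C_kX)$ for a certain invertible matrix $C$, and that $C_1\cdots C_k$ commutes with $H_k$ \cite[Sections 2 and 4]{GPS}. For a primitive idempotent $e_\la\in H_k$ put $s_\la(L)=\Tr_R(e_\la\Pi_k)$.

\begin{corollary}\label{c:center}
The modules $V_\la$, $\la\in\mathsf H(m,n)$, are irreducible and have pairwise different central characters. Their direct sum is faithful. The same is true of the modules $W_\la$. The elements $s_\la(L)$, $\la\in\mathsf H(m,n)$, form a basis of the center of $\LL$.
\end{corollary}

\pf The theorem shows that the modules are irreducible and jointly faithful. Up to a factor, the $R$-trace is built from $\pi_l$ and $\mathrm{ev}_r$. So $s_\la(L)$ is coinvariant and acts on each $V_\mu$ by a comodule map. Such a map commutes with $\LL$, and $s_\la(L)$ is central by faithfulness.

Under (\ref{gr}), the leading term of $s_\la(L)$ corresponds to the functional $X\mapsto\Tr(C_1\cdots C_ke_\la X)$. This functional is nonzero and is supported on the summand $\End(W_\la)$. Therefore the $s_\la(L)$ are linearly independent.

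A central element acts on each $V_\mu$ as a scalar. So the theorem embeds the central part of $\LL_{\le d}$ into $\bigoplus_\mu\C$, the sum being over $\mu\in\mathsf H(m,n)$ with $|\mu|\le d$. Comparing dimensions, we see that this embedding is onto and that the $s_\la(L)$ span the center. \epf

For $q\ne1$ one may replace $L$ by $M$ in $s_\la(L)$, since the leading terms are proportional. Thus the center of the REA equals its characteristic subalgebra.

Proposition \ref{pr:can} and Lemma \ref{l:Phi} use the genericity of $q$ only through the nondegeneracy of $\mathrm{ev}_l$, which is called strict skew-invertibility in \cite{GPS}. This gives irreducibility for all values of the parameter.

\begin{proposition}\label{pr:root}
Let $R$ be a strictly skew-invertible Hecke symmetry with an arbitrary $q\ne0$. If $x\in H_k$ generates a minimal left ideal, then the $\LL$-module $xE^{\ot k}$ is zero or irreducible.
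\end{proposition}

\pf Let $0\ne v\in xE^{\ot k}$. The map $hx\mapsto hv$ is well defined on $H_kx$, and it is injective by minimality. Hence there is a linear form $\varphi$ on $E^{\ot k}$ with $\varphi(hv)=\tau(hx)$ for all $h\in H_k$. For any $u\in E^{\ot k}$ and $A=\varphi(\cdot)\,u$ we get
$\Phi_k(A)v=\sum_w\tau(T_{w^{-1}}x)\,T_wu=xu$. So $v$ generates $xE^{\ot k}$. \epf

\section{Submodules and equivariant representations}\label{s:4}

We call a comodule {\em polynomial} if it is a subquotient of a finite direct sum of the spaces $W^{\ot k}$. By Theorem \ref{th:A}, it has the form $\bigoplus_\la W_\la\ot\C^{n_\la}$, and its $\LL$-submodules correspond to families of subspaces of the $\C^{n_\la}$. In particular, they are subcomodules. The next lemma reduces the general case to this one.

\begin{lemma}\label{l:poly}
For every finite dimensional comodule $U$ there is a nonzero polynomial comodule $P$ such that $P\ot U$ is polynomial.
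\end{lemma}

\pf Since $k!$ eventually exceeds $(\dim V)^{2k}$, there is a least $p\ge1$ such that $H_{p+1}$ does not act faithfully on $W^{\ot(p+1)}$. Put $Q=W^{\ot p}$ and $Q'=W^{\ot(p-1)}$, and let $H_p\subset H_{p+1}$ act on the last $p$ factors. Multiplying a nonzero element of the kernel by a suitable $T_w$, we obtain an element of the kernel on which $\tau$ does not vanish. As $H_{p+1}=H_p\oplus H_p\sigma_1H_p$, this gives an identity
$$
I\ot h=\sum_i(I\ot a_i)\,\sigma_1\,(I\ot b_i)\quad\mbox{on }W\ot Q,\qquad h,a_i,b_i\in H_p,\quad h\ne0 .
$$
By the choice of $p$, the comodule $P_0=hQ$ is nonzero. Multiply the identity on the right by $R_{W,Q}^{-1}=\sigma_1^{-1}\cdots\sigma_p^{-1}$:
$$
(I\ot h)\,R_{W,Q}^{-1}=\sum_i(I\ot a_i)\,(I_W\ot R_{W,Q'}^{-1})\,(b_i\ot I).
$$
Now apply the operation which sends $f:Q\ot W\to W\ot Q$ to
$$
(\mathrm{ev}_r\ot I\ot I)(I\ot f\ot I)(I\ot I\ot\pi_r):\ V\ot Q\to Q\ot V .
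$$
The left side becomes $(h\ot I)R_{V,Q}$, whose image is $P_0\ot V$. The $i$-th term on the right becomes a comodule map which factors through $(\mathrm{ev}_r\ot I)(I\ot b_i):V\ot Q\to Q'$. Thus $P_0\ot V$ lies in a quotient of a sum of copies of $Q'$, and so it is polynomial.

Finally, $U$ is a subquotient of a sum of words, each with at most $s$ letters $V$. The braidings allow us to reorder tensor factors, so $P=P_0^{\ot s}$ has the required property. \epf

\begin{theorem}\label{th:B}
Let $U$ and $U'$ be finite dimensional comodules, for instance objects of $\swv$. Then the following claims hold.
\begin{enumerate}
\item[\rm1.] Every $\LL$-submodule of $U$ is a subcomodule.
\item[\rm2.] Every $\LL$-linear map $U\to U'$ is a comodule map. If $U$ and $U'$ are words, it is a structure morphism.
\item[\rm3.] The algebras $\LL$ and $\HH^*$ have the same image in $\End(U)$.
\end{enumerate}
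\end{theorem}

\pf Let $Y\subset U$ be a submodule and take $P$ as in Lemma \ref{l:poly}. By (\ref{tens}), $P\ot Y$ is a submodule of the polynomial comodule $P\ot U$, so it is a subcomodule. Then $P^\vee\ot P\ot Y$ is a subcomodule of $P^\vee\ot P\ot U$. Its image in $U$ under the evaluation is $Y$. This proves Claim 1.

The first part of Claim 2 follows by applying Claim 1 to the graph of the map. Braidings and pairings identify the comodule maps between two words with those between some $V^{\ot k}$ and $V^{\ot l}$. By Theorem \ref{th:A} and the double commutant theorem, the latter vanish for $k\ne l$ and come from $H_k$ for $k=l$. This gives the second part.

The image of $\LL$ is a submodule of $\End(U)\cong U^{\oplus\dim U}$. By Claim 1 it is stable under left multiplication by $\HH^*$. It contains the identity, and Claim 3 follows. \epf

\begin{remark}\rm
Theorem \ref{th:B} fails at roots of unity. Let $\dim V=1$ and $R=qI$, where $q^2$ has order $\ell>1$. Then $W^{\ot\ell}$ is trivial as an $\LL$-module but not as a comodule.
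\end{remark}

We pass to arbitrary equivariant actions. For $c\in\C$ with $c\,\om\ne1$ the substitution
\begin{equation}\label{twist}
L\mapsto L+cM
\end{equation}
is an automorphism of the comodule algebra $\LL$. It multiplies $M$ by $1-c\,\om$, and for $q=1$ it is the shift of $L$ by a scalar matrix. By a {\em twist} of a representation we mean its composition with (\ref{twist}).

\begin{theorem}\label{th:C}
The finite dimensional equivariant representations of $\LL$ which are irreducible as $\LL$-modules are precisely the twists of the canonical representations on simple comodules and, if $q\ne1$, the one-dimensional representation $M=0$.
\end{theorem}

\pf The listed representations are irreducible by Theorem \ref{th:B}. Conversely, let $U$ be an irreducible equivariant module, and let $L$ act on $W\ot U$ as $X$. Put $Z=(X-L_U)M_U^{-1}$.

By (\ref{mRE}), the operator $X_1$ on $W\ot W\ot U$ commutes with $R_1X_1R_1-R_1$. Since $X$ is a comodule map, $X_1$ also commutes with
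$$
L_{W\ot U}=R_1(L_U)_1R_1-R_1\qquad\mbox{and}\qquad M_{W\ot U}=R_1(M_U)_1R_1 .
$$
Hence $X_1$ commutes with $R_1Z_1R_1^{-1}$. In other words, $Z_1$ commutes with
$$
R_1^{-1}X_1R_1=(I\ot R_{U,W})(X\ot I)(I\ot R_{U,W})^{-1},
$$
where the equality is the naturality of $R_{W\ot U,W}$. Put $Z'=R_{U,W}^{-1}ZR_{U,W}$. Then $X\ot I$ and $I\ot Z'$ commute on $W\ot U\ot W$. By Schur's lemma, $Z'=I\ot z$ with $z\in\End(W)$. As $Z'$ is a comodule map, so is $z$. The comodule $W$ is simple, so $z$ is a scalar $c$.

We have obtained $X=L_U+cM_U$. If $c\,\om\ne1$, the representation is a twist of the canonical one, and the comodule $U$ must be simple. If $c\,\om=1$, then $X=\om^{-1}I$. In this case $M$ acts as zero and $\dim U=1$. \epf

\section{The category of regular representations}\label{s:5}

An equivariant module which is not canonical may have submodules which are not subcomodules. We now describe these as well.

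\begin{definition}\rm
An $\LL$-module is {\em regular} if it is a subquotient, as an $\LL$-module, of a finite dimensional equivariant module in which the matrix $M$ is invertible. The category of regular modules and all their homomorphisms is denoted by $\Reg(R)$.
\end{definition}

For $q=1$ the condition on $M$ is empty. Call $A=\LL/J$ a {\em regular quotient} if the ideal $J$ is a subcomodule of finite codimension and $M$ is invertible over $A$. The annihilator of an equivariant module is a subcomodule, and a regular quotient is itself an equivariant module. So the regular modules are exactly the finite dimensional modules over regular quotients. If $\LL/J$ and $\LL/J'$ are regular quotients, then so is $\LL/JJ'$, because $\LL$ is finitely generated. Hence $\Reg(R)$ is closed under extensions in the category of all $\LL$-modules.

Let $\UU$ be $U_q(gl(m|n))$ with the parity element $\varepsilon$ adjoined. It is an ordinary Hopf algebra, and its modules are the $U_q(gl(m|n))$-supermodules. Let $\UU^0$ be the subalgebra generated by $\varepsilon$ and the Cartan generators $k_1^{\pm1},\dots,k_{m+n}^{\pm1}$. For $q=1$ we start from $U(gl(m|n))$ and take for the $k_i$ the diagonal matrix units, without inverting them. The characters of $\UU^0$ are called weights. They form a commutative algebraic group, which we write multiplicatively. We need three of its subgroups:
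\begin{itemize}
\item the lattice $\Lambda\cong\Z^{m+n}$ generated by the weights of the vector representation;
\item the finite group $\Sigma$ of weights $\chi$ with $\chi^2=1$, each of which is the weight of a one-dimensional $\UU$-module;
\item the connected group $T$ of weights $t$ with $t(\varepsilon)=1$ and $t(k_i)=t(k_{i+1})$ for $i\ne m$.
\end{itemize}
Since $q$ is generic, $\Sigma\cap\Lambda=1$ and $T\cap\Lambda$ is Zariski dense in $T$. A $\UU$-module is called {\em integral} if it is a direct sum of weight spaces with weights in $\Lambda$.

For $t\in T$ let $\CC_t$ be the category of finite dimensional $\UU$-modules whose generalized weights lie in $t\Lambda$. Choose representatives $t$ of the cosets of $T\cap\Sigma\Lambda$ in $T$, including $t=1$, and let $\CC$ be the direct sum of the corresponding categories $\CC_t$. By the representation theory of $U_q(sl(2))$, the generalized weights of an indecomposable finite dimensional module lie in a single coset $t\chi\Lambda$ with $t\in T$, $\chi\in\Sigma$. So the category of all finite dimensional $\UU$-modules is the direct sum of the copies $\CC\ot\chi$, $\chi\in\Sigma$. This is the meaning of the words ``up to sign twists''.

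For $Y\in\CC_t$ let $Y_\mu$ be the generalized weight space of weight $t\mu$, and put
$$
\ch Y=\sum_{\mu\in\Lambda}\dim Y_\mu\ x_1^{\mu_1}\cdots x_m^{\mu_m}\,y_1^{\mu_{m+1}}\cdots y_n^{\mu_{m+n}} .
$$

Let $R^0$ be the standard Hecke symmetry of bi-rank $(m|n)$, for which we take $W$ to be the vector representation of $\UU$. Denote its algebras by $\HH_0$ and $\LL_0$. The following proposition is proved in the Appendix.

\begin{proposition}\label{pr:st}
There is an embedding $\LL_0\subset\UU$ with the following properties.
\begin{enumerate}
\item[\rm1.] The monoidal category of finite dimensional $\HH_0$-comodules is that of finite dimensional integral $\UU$-modules, and the canonical action is the restriction to $\LL_0$.
\item[\rm2.] For $Y\in\CC$, the algebras $\LL_0$ and $\UU$ have the same image $A_Y$ in $\End(Y)$. It is a regular quotient of $\LL_0$, and its comodule structure is the adjoint action of $\UU$.
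\item[\rm3.] Every regular quotient of $\LL_0$ is of the form $A_Y$ with $Y\in\CC$.
\end{enumerate}
\end{proposition}

To pass from $R^0$ to $R$ we use the theorem of Hai \cite[Theorem 4.3]{H2}: {\em if two skew-invertible Hecke symmetries have the same generic $q$ and the same bi-rank, then there is a linear monoidal equivalence between their comodule categories which matches the basic spaces $V$ and the braidings.} Let $\FF$ be such an equivalence from $\HH_0$-comodules to $\HH$-comodules. It is exact and commutes with direct sums. Hence it commutes with tensor products over any algebra acting by comodule maps. It preserves the structure morphisms. Therefore $\FF(\LL_0)=\LL$, canonical actions go to canonical actions, and $A\mapsto\FF(A)$ is a bijection between the regular quotients.

For a finite dimensional integral module $Z$ we have
\begin{equation}\label{dimF}
\dim\FF(Z)=(\ch Z)(\xi|\eta).
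\end{equation}
Indeed, this holds for $Z=W_\la$, whose character is $s_\la(x|y)$. Both sides are additive and multiplicative, so the general case follows from Lemma \ref{l:poly}.

The functor $\FF$ does not apply to a non-integral module $Y$. It applies to the algebra $A_Y$, but a monoidal equivalence need not preserve the category of ordinary modules over an algebra. We overcome this by the following observation.

\begin{lemma}\label{l:mor}
Let $B$ be a finite dimensional algebra. Let $Y_1,Y_2$ be nonzero free right $B$-modules of finite rank, each with a commuting action of $\UU$. Suppose that the four spaces $\Hom_B(Y_i,Y_j)$ are integral for the adjoint action. Then $\FF\,\Hom_B(Y_2,Y_1)$ is an invertible bimodule over the algebras $\FF\,\End_B(Y_1)$ and $\FF\,\End_B(Y_2)$.
\end{lemma}

\pf The four spaces form a Morita context whose composition maps are surjective and $\UU$-linear. An exact monoidal functor takes it to a Morita context with surjective maps. \epf

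Let $S=\C[T]$, which is a quotient of $\UU^0$. Every $Y\in\CC_t$ is naturally an $S$-module: the image of $k_i$ acts on $Y_\mu$ as $\mu(k_i)^{-1}k_i$, or as $k_i-\mu(k_i)$ if $q=1$. The relations of $S$ hold because the Cartan elements of the subalgebras $U_q(sl(2))$, $i\ne m$, are diagonalizable on $Y$. These operators lie in the image of $\UU$ and commute with $\UU$. A power of the maximal ideal of $t$ acts as zero, so the completion $\widehat S_t$ acts as well.

Let $K$ be the Kac module induced from $S$ (see the Appendix). It is a free $S$-module of rank $2^{mn}$, graded by $\Lambda$ with character $\prod_{i,j}(1+y_j/x_i)$, and the actions of $S$ and $\UU^0$ on $K$ are related by the rule just given. Its fibre $K_t$ at $t\in T$ is the Kac module of highest weight $t$. In the adjoint action on $S$-linear maps the contribution of $S$ cancels. Thus $\Hom_S(K,Y)$ is integral for $Y\in\CC_t$, and so is
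$$
\Az=\End_S(K).
$$
The module $\Az$ has finitely many weights, so it is locally finite by the triangular decomposition of $\UU$. Hence it is an $\HH_0$-comodule algebra, and $\FF(\Az)$ is an $S$-algebra.

\begin{lemma}\label{l:az}
For every $t\in T$ we have $\FF(\Az)\ot_S\widehat S_t\cong\Mat_r(\widehat S_t)$, where $r=\prod_{i,j}(\xi_i+\eta_j)$.
\end{lemma}

\pf The $S$-module $\Az$ is generated by a finite dimensional subcomodule, so $\FF(\Az)$ is finitely generated over $S$. The functor $N\mapsto\FF(\Az)\ot_SN=\FF(\Az\ot_SN)$ is exact. Therefore $\FF(\Az)$ is a projective $S$-module. Its fibre at $t$ is $\FF\,\End(K_t)$.

Let $T'$ be the set of all $t$ for which this fibre is a full matrix algebra. It is the locus where the natural map $\FF(\Az)\ot_S\FF(\Az)^{\rm op}\to\End_S\FF(\Az)$ is bijective, so it is Zariski open. It contains $1$, because $K_1$ is integral and $\FF\,\End(K_1)=\End\,\FF(K_1)$.

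Let $\gamma\in T\cap\Lambda$. Lemma \ref{l:mor} applies to $B=\C$, $Y_1=K_t$, $Y_2=K_{\gamma t}$, so the fibres at $t$ and $\gamma t$ are Morita equivalent. Thus the closed set $T\setminus T'$ is invariant under a dense subgroup of $T$, and hence under $T$. It does not contain $1$, so it is empty.

Lifting matrix units to the complete local ring $\widehat S_t$, we obtain the required isomorphism. As $T$ is connected, $r=\dim\FF(K_1)$. Its value follows from (\ref{dimF}) and (\ref{HP}). \epf

For each of the chosen representatives $t$ fix such an isomorphism, and let $e_{11}$ be the first matrix unit. For $Y\in\CC_t$ the space $\Hom_S(K,Y)$ is an $(\LL_0,\Az)$-bimodule in the category of comodules. So we can define an $\LL$-module
$$
\GG(Y)=\FF\bigl(\Hom_S(K,Y)\bigr)\,e_{11}.
$$

\begin{theorem}\label{th:D}
Let $R$ be any skew-invertible Hecke symmetry of bi-rank $(m|n)$ with generic $q$. Then $\GG$ is an equivalence of linear abelian categories
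$$
\CC\ \longrightarrow\ \Reg(R).
$$
It takes an integral module $Y$ to the comodule $\FF(Y)$ with the canonical action. For all $Y\in\CC_t$,
$$
\dim\GG(Y)=(\ch Y)(\xi|\eta).
$$
\end{theorem}

\pf By Proposition \ref{pr:st}, the category $\CC$ is the directed union of the categories of finite dimensional $A$-modules, where $A$ runs over the regular quotients of $\LL_0$. Likewise, $\Reg(R)$ is the directed union of the categories of finite dimensional $\FF(A)$-modules. It suffices to prove that $\GG$ is an equivalence for each $A$. Since $A=A_Y$ is a product of regular quotients corresponding to the different $t$, we may assume that all $A$-modules belong to one $\CC_t$. The action of $S$ is then given by a homomorphism of $S$ into the center of $A$.

Apply Lemma \ref{l:mor} to $B=A$, $Y_1=A$ and $Y_2=K\ot_SA$. Here $\UU$ acts on $Y_1$ by left multiplication and on $Y_2$ through the factor $K$. The four spaces are integral because $A$-linear maps are $S$-linear. We have $\End_A(Y_1)=A$ with the adjoint action. On the other hand, $\End_A(Y_2)=\Az\ot_SA$, where $\UU$ acts {\em trivially} on the factor $A$. By Lemma \ref{l:az},
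$$
\FF\,\End_A(Y_2)=\FF(\Az)\ot_SA=\Mat_r(A).
$$
Put $Z=\Hom_A(Y_2,Y_1)=\Hom_S(K,A)$. Then $\FF(Z)$ is an invertible $(\FF(A),\Mat_r(A))$-bimodule, and so $\FF(Z)e_{11}$ is an invertible $(\FF(A),A)$-bimodule. For an $A$-module $Y$ we have $\Hom_S(K,Y)=Z\ot_AY$, because $K$ is free over $S$. Therefore $\GG(Y)=\FF(Z)e_{11}\ot_AY$, naturally in $Y$. This is a Morita equivalence.

If $Y$ is integral, then $S$ acts on $Y$ through the point $1$, and
$$
\GG(Y)=\Hom(\FF(K_1),\FF(Y))\,e_{11}\cong\FF(Y).
$$
In general, $r\dim\GG(Y)=\dim\FF\,\Hom_S(K,Y)$. The character of $\Hom_S(K,Y)$ is $\ch Y\cdot\prod_{i,j}(1+x_i/y_j)$, and by (\ref{HP}) the product equals $r$ at $(\xi|\eta)$. It remains to use (\ref{dimF}). \epf

The proof shows that the annihilator of $\GG(Y)$ is the image under $\FF$ of the annihilator of $Y$ in $\LL_0$. The twists (\ref{twist}) commute with $\FF$, and for $R^0$ they amount to tensoring with one-dimensional $\UU$-modules. An irreducible finite dimensional module is determined by its annihilator. So the description of the simple $\UU$-modules in \cite{Z} gives the following.

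\begin{corollary}
The irreducible regular $\LL$-modules are in bijection with the dominant weights in the chosen cosets $t\Lambda$. If $mn=0$, they are the twists of the modules $V_\la$. If $mn>0$, then $\dim T=2$, and for any partitions $\alpha$ and $\beta$ with at most $m$ and $n$ parts the typical Kac modules give a two-parameter family of irreducible $\LL$-modules of dimension
$$
s_\alpha(\xi)\,s_\beta(\eta)\prod_{i,j}(\xi_i+\eta_j).
$$
Only one of the two parameters comes from the twists.
\end{corollary}

\section{Representations which are not regular}\label{s:6}

The definition of a regular module contains two conditions, equivariance and the invertibility of $M$. We show that if either is omitted, the resulting class of modules is no longer governed by $q$ and the bi-rank.

Choose $\gamma$ with $\gamma+1+\gamma^{-1}=q+q^{-1}$, and note that $\gamma\ne q^{\pm1}$. Let $W$ have a basis $w_1,w_2,w_3$, and define
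$$
\Theta(w_i\ot w_j)=b_{ij}\,(\gamma^{-1}w_1\ot w_3+w_2\ot w_2+w_3\ot w_1),
$$
where $b_{13}=b_{22}=1$, $b_{31}=\gamma$ and the other $b_{ij}$ vanish. Then $R_{W,W}=qI-\Theta$ defines one of the skew-invertible Hecke symmetries with $P_-(t)=1+3t+t^2$ found in \cite{G}. Its bi-rank is $(2|0)$.

\begin{proposition}
For this symmetry there is a homomorphism of $\LL$ onto the free algebra $\C\langle a,b\rangle$ under which $M$ becomes invertible.
\end{proposition}

\pf Put $c=(q-\gamma)^{-1}$. Let $L$ be the matrix with first row $(c,a,b)$ and with the other rows equal to zero. Then $L^2=cL$ and $\Theta L_1\Theta=\gamma c\,\Theta$. The difference of the two sides of (\ref{mRE}) equals
$$
[\Theta,\ (\gamma c+1)L_1-qL_1^2]=(\gamma c+1-qc)\,[\Theta,L_1]=0 .
$$
The matrix $M$ is triangular with the nonzero diagonal entries $(q^{-1}-\gamma)/(q-\gamma)$, $1$, $1$. \epf

Thus the classification of all finite dimensional $\LL$-modules with invertible $M$ contains the classification of pairs of matrices up to conjugation. In particular, there are irreducible modules of every dimension. The irreducible regular modules have only the dimensions $1,3,8,21,\dots$

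Now let $q\ne1$ and omit the invertibility of $M$. The algebra $\LL$ is graded by the degree in the entries of $M$, and its quotient by the components of degree at least $2$ is an equivariant module. All self-extensions of the one-dimensional module $M=0$ are modules over this quotient, and they form a space of dimension $(\dim V)^2$. This number is $4$ for the standard symmetry of bi-rank $(2|0)$ and $9$ for the symmetry above.

\section*{Appendix}

We list the facts on $\UU$ which we use, and then prove Proposition \ref{pr:st}. The Chevalley generators $e_i,f_i$, $1\le i<m+n$, are skew-primitive, and they are odd only for $i=m$. Let $G$ be the group generated by $\varepsilon$ and the $k_i$, or by $\varepsilon$ alone if $q=1$.

\begin{enumerate}
\item[i)] The algebra $\UU$ has a triangular decomposition and a PBW basis \cite{Y,Z}. Let $\UU_{\ge0}$ be the subalgebra generated by $\UU^0$, all the $e_i$, and the $f_i$ with $i\ne m$. A {\em Kac module} is induced from a $\UU_{\ge0}$-module on which $e_m$ acts as zero. Induction multiplies the character by $\prod_{i,j}(1+y_j/x_i)$. For the module $K$ of Section \ref{s:5}, all the $e_i$ and $f_i$ in $\UU_{\ge0}$ act on $S$ as zero. A finite dimensional module generated by a highest vector of weight $\mu$ is a quotient of the Kac module induced from the simple $\UU_{\ge0}$-module of highest weight $\mu$. A simple finite dimensional module is determined by its highest weight.

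\item[ii)] Let $q\ne1$. For a finite dimensional integral module $P$ and any module $Y$, the universal $R$-matrix \cite{KT,Y} gives natural isomorphisms $R_{P,Y}$ and $R_{Y,P}$ obeying the hexagon identities. Up to the flip, each of them is a product of two factors. The Cartan factor acts on the weight space $P_\mu$ tensored with $Y$ as $k^\mu=\prod_ik_i^{\mu_i}$ times a power of $\varepsilon$. The other factor is $1$ plus terms which raise the weight in the first space and lower it in the second. For a simple root, the term is $e_i\ot f_i$ up to a nonzero scalar and elements of $G$.

\item[iii)] For $R^0$ we have $\ch W_\la=s_\la(x|y)$. If $\la$ contains the rectangle $(n^m)$, then
$$
s_\la(x|y)=s_\alpha(x)\,s_\beta(y)\prod_{i,j}(x_i+y_j),\qquad \alpha_i=\la_i-n,\quad\beta_j=\la'_j-m .
$$
Here $\alpha$ and $\beta$ run over all partitions with at most $m$ and $n$ parts. See \cite{BR}; for $q\ne1$ the character follows from the Littlewood-Richardson rule, as the dimension does in \cite[Section 3]{GPS}. By i), these $W_\la$ are Kac modules. Their highest weights generate $\Lambda$.
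\end{enumerate}

\noindent{\bf Proof of Proposition \ref{pr:st}.} The localization used below follows the treatment of the locally finite part of $U_q(\mathfrak g)$ by Joseph and Letzter \cite{JL}.

\smallskip
{\em The embedding.} The structure morphisms of $R^0$ are $\UU$-linear. So each comodule is an integral $\UU$-module, compatibly with tensor products. For a $\UU$-module $Y$ let $M$ act on $W\ot Y$ as $R_{Y,W}R_{W,Y}$ if $q\ne1$. If $q=1$, let $L$ act as minus the Casimir tensor. These operators are $\UU$-linear, and the argument of Proposition \ref{pr:can} shows that they satisfy the defining relation. We obtain a homomorphism $\LL_0\to\UU$ which induces the canonical action on comodules. It is injective by Corollary \ref{c:center}. By Theorem \ref{th:B}, the $\UU$-submodules of comodules are subcomodules, and the $\UU$-linear maps between comodules are comodule maps.

\smallskip
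{\em The elements $d_\mu$.} Let $q\ne1$. Let $v\in W^{\ot k}$ be a highest vector of weight $\mu$. Since $W^{\ot k}$ is semisimple, $v$ generates a simple submodule $P$, which is the image of an idempotent of $H_k$. The matrix $M_{\overline1}\cdots M_{\overline k}$ commutes with $H_k$, so it restricts to a comodule map $M^P:P\to P\ot\LL_0$. By the hexagon identities, $M^P$ acts on $P\ot Y$ as $R_{Y,P}R_{P,Y}$.

Let $\varphi\in P^\vee$ be the lowest vector with $\varphi(v)=1$. By ii), the entry $d_\mu=(\varphi\ot I)M^P(v)$ equals $k^{2\mu}$. It commutes with each entry of $M$ up to a nonzero scalar. The vector $\varphi\ot v$ generates $P^\vee\ot P$: the $e_i$ produce $P^\vee\ot v$, and then the $f_i$ produce the rest. Consequently, a subcomodule of $\LL_0$ which contains $d_\mu$ contains all entries of $M^P$.

A tensor product of highest vectors is a highest vector, so the $d_\mu$ form a multiplicative set. Let $\UU'\subset\UU$ be the localization of $\LL_0$ at this set. By iii), it contains all $k_i^{\pm2}$. By ii), $M$ is the product of a lower and an upper triangular matrix, and the diagonal part of its Gauss decomposition consists of the $k_i^2$. Gauss elimination shows that the entries of the two unipotent factors lie in $\UU'$. So $\UU'$ contains the $e_i$ and $f_i$ up to factors from $G$. The group $G$ normalizes $\UU'$, and hence $\UU=\sum_{g\in G/G^2}g\,\UU'$.

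For $q=1$ the entries of $L$ are the matrix units up to signs and powers of $\varepsilon$. The same formula then holds with $\UU'=\LL_0$.

For $\chi\in\Sigma$ the matrix $L$ acts as zero on the one-dimensional module $\chi$. So $\LL_0$ acts in the same way on $Y\ot\chi$ and on $Y$. This means that the automorphism $(\mathrm{id}\ot\chi)\Delta$ of $\UU$ fixes $\UU'$ pointwise. It multiplies $g\in G$ by $\chi(g)$. Therefore
$$
\UU=\bigoplus_{g\in G/G^2}g\,\UU' .\eqno{\rm(A.1)}
$$

\smallskip
{\em Claim 2.} Let $Y\in\CC$. The inverse of an operator on $Y$ is a polynomial in that operator, so $\LL_0$ and $\UU'$ have the same image in $\End(Y)$. By the choice of the representatives $t$, two different generalized weights of $Y$ do not differ by an element of $\Sigma$. So they remain different on $\UU^0\cap\UU'$, and the image of $\UU'$ contains the projectors onto the generalized weight spaces. On each such space $\varepsilon$ is a scalar and, for $q\ne1$, $k_i$ is a polynomial in $k_i^2$. By (A.1), the image of $\UU'$ is that of $\UU$.

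The action $\LL_0\ot Y\to Y$ is $\UU$-linear. Hence so is the map $\LL_0\to\End(Y)$, and its kernel is a subcomodule. The matrix $M$ is invertible on $W\ot Y$. Thus $A_Y$ is a regular quotient.

\smallskip
{\em Claim 3.} Let $A$ be a regular quotient. For $q\ne1$ we first show that each $d=d_\mu$ is invertible in $A$. We have $dA=Ad$. By Fitting's lemma, for large $s$ the algebra $A$ is the direct sum of the two-sided ideals $d^sA$ and $\{a:d^sa=0\}$. So $d^sA=zA$ for a central idempotent $z$.

The weight grading of $A$ is an action of a connected torus, which fixes each of the finitely many central idempotents. Thus $z$ has trivial weight. If $\delta$ is the skew derivation by which $e_i$ or $f_i$ acts, then $\delta(z)=\delta(z^2)=2z\,\delta(z)$, and this forces $\delta(z)=0$. So $d^sA$ is a subcomodule. The element $d^s$ is again one of the $d_\mu$. Hence $d^sA$ contains all entries of some matrix $M^P$. This matrix is invertible over $A$, and so $d^sA=A$.

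For every generic $q$, then, $A$ is a quotient of $\UU'$. By (A.1), the $\UU$-module $Y=\UU\ot_{\UU'}A$ is finite dimensional and contains $A$ as an $\LL_0$-submodule. Tensoring its indecomposable summands with elements of $\Sigma$ does not change the action of $\LL_0$, so we may assume that $Y\in\CC$. By Claim 2, $A$ is a $\UU$-submodule of $Y$. It belongs to $\CC$, and the image of $\LL_0$ in $\End(A)$ is $A$.

\smallskip
{\em Claim 1.} It remains to show that a finite dimensional integral module $Y$ is a comodule. Take $P=W_\la$ as in iii), with $\alpha=(s^m)$, $\beta=(s^n)$ and $s$ large. Then $\ch(P\ot Y)$ is $\prod_{i,j}(x_i+y_j)$ times a polynomial which is symmetric in $x$ and in $y$. So it is a linear combination of the characters listed in iii). The characters of the simple integral modules are linearly independent. Hence each composition factor of $P\ot Y$ is one of the Kac modules $W_\nu$.

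By Claim 2, the center of $\LL_0$ commutes with $\UU$ on $P\ot Y$. By Corollary \ref{c:center}, it splits $P\ot Y$ into summands, each of which has only one $W_\nu$ as a composition factor. In such a summand, a nonzero vector of the highest weight generates a quotient of the Kac module $W_\nu$, that is, a copy of $W_\nu$. These copies exhaust the summand, since the quotient by their sum has no vector of that weight. Thus $P\ot Y$ is a direct sum of modules $W_\nu$, and so it is a comodule. Then $P^\vee\ot P\ot Y$ is a comodule, and so is its quotient $Y$. \epf

\end{document}
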